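\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{hyp*}{Rung hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Alt}{\operatorname{Alt}}

\title{Colour factors generated by rungs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The colour factor of a Feynman diagram in a pure gauge theory is given by a
connected trivalent graph, taken modulo antisymmetry and the Jacobi identity.
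The known all-loop lists of group theoretic relations among partial amplitudes
rest on a hypothesis of Naculich, that every colour factor with $L$ loops is a
linear combination of colour factors with $L-1$ loops and a rung between two
external legs. We prove that for $n\geq 3$ legs and $L\geq 1$ loops the quotient
of the space of graphs by the span of the rungs is totally antisymmetric in the
legs, and is zero when $L<n$. This proves the hypothesis at all loop orders for
four, five and six gluons and every simple gauge group. For $SU(N)$, $SO(N)$ and
$Sp(N)$ we prove it for any number of gluons if the coefficients may be rational
functions of $N$. We also give a slightly larger recursion which is complete over
$\bbQ$ for every $n$ and every gauge group. The main tool is a distance between
legs, defined by a linear functional on graphs, together with an inequality which
controls this distance as the graph is taken apart.
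\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following question. Given a large connected trivalent
graph with a few external legs, how much of it can be pulled out next to the legs
by the Jacobi identity? Such graphs are called Jacobi diagrams in knot theory
\cite{BN}, and they describe the colour factors of gluon amplitudes in gauge
theory \cite{Cv}.

For graphs without loops the answer is classical, and it is a good model for what
we want.

\begin{thm*}
Fix two legs $a$ and $b$. Modulo antisymmetry and the Jacobi identity, every
trivalent tree is a linear combination of trees in which all the other legs are
attached directly to the path from $a$ to $b$.
\end{thm*}

To see this, apply the Jacobi identity where a branch meets the path; both of the
resulting trees have a longer path. This gives the colour decomposition of Del
Duca, Dixon and Maltoni \cite{DDM}, from which one reads off all the relations
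that group theory imposes on tree amplitudes.

Naculich \cite{Nac} proposed to reach all loop orders by a recursion. A
\emph{rung} is a new edge joining two external legs. Attaching a rung raises the
number of loops by one, and acts on colour factors by an explicit matrix. The
recursion is complete if the following is true.

\begin{hyp*}
Every colour factor with $n$ legs and $L\geq 1$ loops is a linear combination of
colour factors obtained by attaching a rung to a connected diagram with $n$ legs
and $L-1$ loops.
\end{hyp*}

Assuming this, Naculich found all the group theoretic relations among $SU(N)$
four-gluon partial amplitudes. Edison and Naculich did the same for five and six
gluons \cite{EN1,EN2}, and the method was carried over to $SO(N)$ and $Sp(N)$ by
Huang \cite{Hu} and by Naculich and Osathapan \cite{NO}. The hypothesis itself had
been checked only at low loop orders. For recent direct calculations at two loops,
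see \cite{DM,Du}. The difficulty is that the legs of a large graph can be far
apart, with no short cycle near any of them, and then there is no evident place
at which to apply the Jacobi identity.

Our main result, Theorem \ref{thm:main}, holds before any gauge group is chosen.
It says that modulo rungs every connected diagram with at least three legs and at
least one loop is totally antisymmetric in its legs. Totally antisymmetric
invariant tensors are scarce, so this has many consequences. Each row of the table
below gives a range in which we prove the hypothesis. Throughout, $n\geq 3$, and
there is no restriction on $L\geq1$ unless one is shown. In the last three rows $N$
is an indeterminate.

\medskip
\begin{center}
\small
\begin{tabular}{l|c|l|l}
gauge group & coefficients & range & reference\\
\hline
any & $\bbQ$ & $L<n$ & Theorem \ref{thm:main}\\
any simple group & $\bbQ$ & $n=4,5,6$ & Corollary \ref{cor:simple}\\
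$SU(N)$ & $\bbQ$ & $n=4,5,6,8,9,12,13,16,20$ & Theorem \ref{thm:classical}\\
$SO(N)$, $Sp(N)$ & $\bbQ$ & these, and $n=17,24,28,32$ & Theorem \ref{thm:classical}\\
all three families & $\bbQ(N)$ & every $n$ & Theorem \ref{thm:classical}
\end{tabular}
\end{center}
\medskip

The form with coefficients in $\bbQ$ is the one needed for relations among partial
amplitudes, so the results for four, five and six gluons quoted above no longer
depend on an assumption. This form is false for $n=3$ (Remark \ref{rem:three}), and
we do not decide it when $L\geq n$ and $n\geq 7$ is missing from the table. For
these cases Theorem \ref{thm:recursion} provides a substitute. It is a recursion
with three kinds of step, which is complete over $\bbQ$ for every $n$ and never uses
a diagram with more than $n+1$ legs.

The proof works with a linear functional on diagrams rather than with a single
diagram. A functional assigns a distance to each pair of legs, namely the length of
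the shortest non-separating path between them that it can detect. We remove such
paths one at a time and follow the distances from one reference leg. The resulting
inequality (Lemma \ref{lem:inequality}) is a diagrammatic form of the rule
$[F_i,F_j]\subset F_{i+j}$ for the filtration of a Lie algebra defined by a
subalgebra \cite{We}. Our use of parity is analogous to the identity $cxc=0$ for
Kostrikin's sandwich elements \cite{Ko}. The closest earlier results on diagrams
that we know of are Vogel's study of diagrams with few legs \cite{Vo} and
Kneissler's relations for ladders \cite{Kn}. We do not use results from these four
works.

\section{Diagrams}

Let $S$ be a finite set. A \emph{diagram} on $S$ is a finite graph whose vertices
have valence one or three, with a cyclic order of the half-edges at each trivalent
vertex. The univalent vertices are called \emph{legs}, and are labelled bijectively
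by $S$. From now on `vertex' means trivalent vertex. The \emph{strut} is the
connected diagram with two legs and no vertex, and the \emph{tripod} is the one with
three legs and one vertex.

\begin{defn}
Let $\cC(S,L)$ be the $\bbQ$-vector space spanned by the connected diagrams on $S$
with first Betti number $L$, modulo the AS relation (reversing a cyclic order changes
the sign) and the IHX relation (the Jacobi identity). A \emph{weight} on $S$ is a
linear functional on $\cC(S,L)$ for some $L$.
\end{defn}

We write $\cC(n,L)$ when $S=\{1,\dots,n\}$. All diagrams in $\cC(S,L)$ have
$2L-2+|S|$ vertices, and we call this number the \emph{size} of a weight on
$\cC(S,L)$. Permutations of $S$ act by relabelling the legs, and $\Alt$ denotes the
projection onto the totally antisymmetric part.

We will use one standard consequence of the relations \cite{BN,Cv}, which expresses
the invariance of colour factors. If an edge is attached in turn to each of the edges
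leaving a subdiagram, with consistent cyclic orders, then the resulting diagrams add up
to zero. In particular, a diagram is zero if some edge at a vertex is the only edge
leaving a subdiagram with no legs.

\begin{lem}\label{lem:cycles}
If $L\geq 1$, then $\cC(S,L)$ is spanned by diagrams in which every vertex lies on a
cycle.
\end{lem}

\begin{proof}
If some vertex lies on no cycle, there is an edge $uv$ such that $u$ lies on a cycle
and the vertex $v$ does not. The IHX relation at this edge gives two diagrams in
which every cycle that passed through $u$ now passes through both $u$ and $v$. The
other cycles are unchanged, so we can induct on the number of vertices lying on no
cycle.
\end{proof}

\section{Ears}

\begin{defn}
Let $a,b\in S$ be distinct, let $j\geq 1$, and let $K$ be a \emph{connected} diagram
on $(S\setminus\{a,b\})\sqcup\{y_1,\dots,y_j\}$. Take a path from $a$ to $b$ with $j$
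vertices, and join its $i$th vertex to the leg $y_i$ of $K$:
$$
E^j_{ab}(K)=
\begin{tikzpicture}[baseline=0.3cm]
\draw (0,1) node[left]{$a$} -- (5,1) node[right]{$b$};
\draw (1,1) -- node[left]{$y_1$} (1,0.1);
\draw (2,1) -- node[left]{$y_2$} (2,0.1);
\draw (4,1) -- node[right]{$y_j$} (4,0.1);
\node at (3,0.55) {$\cdots$};
\draw (0.6,0.1) rectangle (4.4,-0.5);
\node at (2.5,-0.2) {$K$};
\draw (1.8,-0.5) -- (1.8,-0.9);
\draw (3.2,-0.5) -- (3.2,-0.9);
\node at (2.5,-0.75) {$\cdots$};
\end{tikzpicture}
$$
The new vertices are oriented counterclockwise. We say that $E^j_{ab}(K)$ is obtained
from $K$ by adding an \emph{ear} of length $j$. An ear of length one is a \emph{fork},
and an ear of length two is a \emph{rung}.
\end{defn}

Adding an ear is a linear operation. It raises the number of loops by $j-1$ and
changes the number of legs by $2-j$. When $j=2$ we may rename $y_1,y_2$ as $a,b$, and
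then $E^2_{ab}$ joins the legs $a$ and $b$ by a new edge, as in the introduction. We
write $\cR(S,L)\subset\cC(S,L)$ for the span of all the diagrams $E^2_{ab}(K)$.

Let $s_iK$ be $K$ with $y_i$ and $y_{i+1}$ exchanged, and let $m_iK$ be $K$ with
these two legs merged into one at a new vertex. Both are connected, and the IHX
relation reads
\begin{equation}\label{eq:swap}
E^j_{ab}(K)-E^j_{ab}(s_iK)=\pm E^{j-1}_{ab}(m_iK).
\end{equation}

\begin{defn}
For a weight $w$ on $S$, the \emph{distance} $d_w(a,b)$ is the least $j$ such that
$w\circ E^j_{ab}\neq 0$, or $\infty$ if there is no such $j$.
\end{defn}

Note that $w\circ E^j_{ab}$ is again a weight, and that its size is smaller by $j$.
The next three lemmas are all that we need to know about distances.

\begin{lem}\label{lem:finite}
If $w$ is a nonzero weight of positive size on at least two legs, then some pair of
legs is at finite distance.
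\end{lem}

\begin{proof}
Let $D$ be a diagram with $w(D)\neq 0$ and let $P$ be a simple path in $D$ between
two legs. Call the half-edges at vertices of $P$ which do not lie on $P$ \emph{side
edges}. Detaching the side edges and discarding $P$ leaves a nonempty diagram, whose
components we call \emph{pieces}. Choose $D$, $P$ and a piece $K$ so that $K$ has as
many vertices as possible, and let $a$ and $b$ be the ends of $P$. It is enough to
show that $K$ is the only piece.

Exchanging a side edge of $K$ with a neighbouring side edge changes $D$ by a diagram
in which the two edges merge before they reach $P$. In that diagram $K$ is contained
in a piece with more vertices, so $w$ vanishes on it. We may therefore slide the side
edges of $K$ along $P$ without changing $w(D)$.

Suppose that there is another piece. Let $v$ be the first vertex of $P$, starting from
$a$, whose side edge belongs to a piece $K'\neq K$. Slide all the side edges of $K$
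to lie immediately after $v$. If $K'$ has no other side edge and contains no leg of
$D$, then $D=0$, which is impossible. So there is a simple path which starts at $a$,
enters $K'$ at $v$, and either ends at a leg in $K'$ or rejoins $P$ beyond the side
edges of $K$ and continues to $b$. This path avoids $K$ and the vertices at which $K$
was attached. It therefore has a piece with more vertices than $K$, a contradiction.
\end{proof}

\begin{lem}\label{lem:parity}
Suppose that $j=d_w(a,b)$ is finite.
\begin{enumerate}
\item The weight $w\circ E^j_{ab}$ is symmetric in $y_1,\dots,y_j$.
\item If $w$ is symmetric in $a$ and $b$, then $j$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement follows from Equation \eqref{eq:swap}. Exchanging $a$ and $b$ in
$E^j_{ab}(K)$ reverses the order of the $y_i$ and reverses the cyclic order at $j$
vertices. So in the second case the nonzero weight $w\circ E^j_{ab}$ is $(-1)^j$ times
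itself.
\end{proof}

\begin{lem}\label{lem:inequality}
Let $a,b,c\in S$ be distinct, with $d_w(c,a)\geq 2$ and $d_w(c,b)\geq 2$, and let
$w'=w\circ E^j_{ab}$. Then
\begin{align}
d_{w'}(c,e)&\geq d_w(c,e) &&\text{for } e\in S\setminus\{a,b,c\},\label{eq:old}\\
d_{w'}(c,y_i)&\geq d_w(c,a)+d_w(c,b)-j-1 &&\text{for } 1\leq i\leq j.\label{eq:new}
\end{align}
\end{lem}

\begin{proof}
The first inequality holds because $E^j_{ab}E^m_{ce}(K)=E^m_{ce}E^j_{ab}(K)$.

For the second, suppose that $w$ is nonzero on $E^j_{ab}E^m_{cy_i}(K)$. The two ears
together form a tree with a central vertex and three branches, ending at $a$, $b$ and
$c$. These branches are joined to $K$ by $m+j-1$ edges in all. By the IHX relation, the
edge on the $c$-branch nearest to the centre can be moved onto the other two branches.
Repeating this, we find a diagram on which $w$ is nonzero and in which $K$ is joined to
the $a$-branch by $p$ edges, to the $b$-branch by $q$ edges, and not at all to the
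$c$-branch, where $p+q=m+j-1$.

If $q=0$ this diagram has a fork at $c$ and $b$, contrary to $d_w(c,b)\geq 2$. So
$q\geq 1$, and the union of $K$ with the $b$-branch is connected. The path from $c$ to
$a$ is therefore an ear of length $p+1$, which gives $p+1\geq d_w(c,a)$. In the same
way $q+1\geq d_w(c,b)$. Adding these gives $m+j+1\geq d_w(c,a)+d_w(c,b)$.
\end{proof}

\section{Diagrams modulo rungs}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $n\geq 3$ and $L\geq 1$. Every transposition of the legs acts by $-1$ on
$\cC(n,L)/\cR(n,L)$, so that
$$\cC(n,L)=\cR(n,L)+\Alt\cC(n,L).$$
If $L<n$, then $\cC(n,L)=\cR(n,L)$.
\end{thm}

We divide the argument into three propositions.

\begin{prop}[Forks]\label{prop:forks}
If $|S|\geq 3$ and $L\geq 1$, then every diagram in $\cC(S,L)$ with a fork lies in
$\cR(S,L)$.
\end{prop}

\begin{prop}[Distant legs]\label{prop:distant}
Let $w$ be a nonzero weight on $S$, where $|S|\geq 3$, and suppose that there is a leg
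$c$ with $d_w(c,e)\geq 3$ for all $e\neq c$. Then $d_w(c,e)=3$ for all $e\neq c$, and
$w$ is not symmetric in any two legs.
\end{prop}

\begin{prop}[Few loops]\label{prop:few}
Let $1\leq L<n$. A totally antisymmetric weight on $\cC(n,L)$ which vanishes on all
diagrams with a fork is zero.
\end{prop}

To deduce the theorem, let $w$ be a weight on $\cC(n,L)$ which vanishes on
$\cR(n,L)$, and let $s$ be a transposition. The weight $w+w\circ s$ also vanishes on
$\cR(n,L)$, so by Proposition \ref{prop:forks} all of its distances are at least $3$.
It is symmetric in two legs, so it is zero by Proposition \ref{prop:distant}. Thus $w$
is totally antisymmetric, which is the first statement. The second now follows from
Propositions \ref{prop:forks} and \ref{prop:few}.

\subsection*{Proof of Proposition \ref{prop:forks} (Forks)}

Consider $E^1_{ab}(D)$. By Lemma \ref{lem:cycles} we may assume that the vertex of $D$
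next to the leg $y_1$ lies on a cycle. Removing this vertex leaves a connected diagram
$K$ with $D=\pm m_1K$. Equation \eqref{eq:swap} with $j=2$ writes $E^1_{ab}(D)$ as a
difference of two diagrams with rungs. \qed

\subsection*{Proof of Proposition \ref{prop:distant} (Distant legs)}

Call a nonzero weight $w$ on at least three legs \emph{bad}, with reference leg $c$,
if $d_w(c,e)\geq 3$ for all $e\neq c$ and at least one of the following holds:
\begin{enumerate}
\item[($\alpha$)] $d_w(c,e)\geq 4$ for some $e$;
\item[($\beta$)] $w$ is symmetric in some two legs.
\end{enumerate}
We must show that there are no bad weights. Let $w$ be one of least size, and let $j$
be the smallest distance between two of its legs. This is finite by Lemma
\ref{lem:finite}. In each case below we choose $a,b$ with $d_w(a,b)=j$ and put
$w'=w\circ E^j_{ab}$. This is a nonzero weight of smaller size on $|S|+j-2$ legs, and
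if $j\geq 2$ it satisfies ($\beta$) by Lemma \ref{lem:parity}.

\smallskip
\emph{Suppose $j\geq 3$.} Some pair of legs is at distance at least $4$, either by
($\alpha$), or by ($\beta$) and Lemma \ref{lem:parity}. We forget the original
reference leg, and claim that there are distinct legs $a,b,c$ with
$$d_w(a,b)=j\qquad\text{and}\qquad d_w(c,a)+d_w(c,b)\geq j+4.$$
If $j\geq 4$, any closest pair and any third leg will do. If $j=3$, consider the graph
on $S$ whose edges are the pairs at distance $3$. It has an edge and is not complete.
A graph with an edge, in which both ends of every edge are adjacent to all other points,
is complete. So there is an edge $ab$ and a third point $c$ which is not adjacent to
both $a$ and $b$, and this proves the claim.

By Lemma \ref{lem:inequality}, every leg of $w'$ other than $c$ is at distance at least
$3$ from $c$. So $w'$ is bad, a contradiction.

\smallskip
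\emph{Suppose $j=2$.} A closest pair $a,b$ does not contain the reference leg $c$.
Equation \eqref{eq:new} gives $d_{w'}(c,y_i)\geq 3+3-2-1=3$, and Equation
\eqref{eq:old} takes care of the other legs. Again $w'$ is bad.

\smallskip
\emph{Suppose $j=1$.} Once more a closest pair $a,b$ does not contain $c$, and now
$d_{w'}(c,y_1)\geq 4$. If $|S|\geq 4$, then $w'$ has at least three legs and is bad by
($\alpha$).

It remains to treat $j=1$ and $S=\{a,b,c\}$. By Lemma \ref{lem:parity}, $w$ is not
symmetric in $a$ and $b$, while a symmetry involving $c$ implies ($\alpha$). So
($\alpha$) holds in any case, and Equation \eqref{eq:new} improves to
$$k:=d_{w'}(c,y_1)\geq 3+4-1-1=5.$$
The weight $w'$ has positive size, since otherwise $w$ would be nonzero on the tripod,
which has a fork at $c$ and $a$. As $w'$ has only two legs, $k$ is finite by Lemma
\ref{lem:finite}. Let $w''=w'\circ E^k_{cy_1}$. This is a nonzero, totally symmetric
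weight on $k$ legs $z_1,\dots,z_k$.

Consider a diagram $E^k_{cy_1}E^m_{z_1z_k}(K)$. The path from $c$ to $y_1$ which
follows the ear between $z_1$ and $z_k$ has $m+2$ vertices. What is left when this path
is removed consists of $K$ and the middle $k-2$ vertices of the other ear, which are
joined to $K$. So this path is itself an ear, and $w'$ vanishes on the diagram if
$m+2<k$. Hence $d_{w''}(z_1,z_k)\geq k-2\geq 3$. By symmetry all distances for $w''$
are at least $3$, so $w''$ is bad. This final contradiction proves the proposition.
\qed

\subsection*{Proof of Proposition \ref{prop:few} (Few loops)}

We use the familiar description of commuting legs as cohomology classes; see for
example \cite{Ku}. Let $w$ be the weight. By Lemma \ref{lem:cycles} it is enough to
consider diagrams obtained by attaching the legs directly to the edges of a connected
trivalent graph $\Gamma$ with $L$ loops and no legs, or to a circle if $L=1$.
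Exchanging two neighbouring legs on an edge changes the diagram by one with a fork. So
$w$ does not depend on the order of the legs along an edge. Since $w$ is antisymmetric,
it vanishes as soon as an edge carries two legs. This settles the case $L=1$.

For $L\geq 2$, the IHX relation says that the three positions of a leg around a vertex
of $\Gamma$, oriented consistently, add up to zero. Using this relation we can move
each leg off a fixed spanning tree of $\Gamma$. There are only $L<n$ other edges, so in
every resulting term some edge carries two legs. \qed

\medskip
A Lie algebra $\mathfrak g$ with a nondegenerate invariant symmetric bilinear form
turns a diagram on $n$ legs into an $n$-linear form on $\mathfrak g$, its \emph{colour
factor}. One places the form $\langle[X,Y],Z\rangle$ at each vertex and contracts along
the edges.

\begin{cor}\label{cor:simple}
For every complex simple Lie algebra, the rung hypothesis holds with rational
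coefficients for $n=4,5,6$ and all $L\geq 1$.
\end{cor}

\begin{proof}
The colour factor of an element of $\Alt\cC(n,L)$ is an alternating form fixed by all
automorphisms of $\mathfrak g$. The $\mathfrak g$-invariant alternating forms make up an
exterior algebra, with one generator of degree $2e+1$ for each exponent $e$ of
$\mathfrak g$ \cite{Me}. The exponent $1$ occurs once, and the exponent $2$ occurs only
for $\mathfrak{sl}_N$ with $N\geq 3$. So there are no invariant forms of degree $4$ or
$6$, and those of degree $5$ are the multiples of $\Alt\tr(X_1\cdots X_5)$ on
$\mathfrak{sl}_N$. The automorphism $X\mapsto -X^{T}$ changes the sign of this form.
Now apply Theorem \ref{thm:main}.
\end{proof}

\section{A recursion for any number of legs}

The antisymmetric diagrams left over by Theorem \ref{thm:main} can be reached if we
allow one more leg at intermediate stages.

\begin{thm}\label{thm:recursion}
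Let $n\geq 3$. Every $\cC(n,L)$ is spanned by diagrams which are built from the tripod
by adding ears of length $1$, $2$ or $3$, in such a way that the number of legs always
lies between $3$ and $n+1$.
\end{thm}

\begin{proof}
Call the diagrams built in this way \emph{narrow}. Let $w$ be a nonzero weight on $S$,
and suppose either that $3\leq|S|\leq n$, or that $|S|=n+1$ and $w$ is symmetric in two
legs. We show by induction on the size that $w$ is nonzero on some narrow diagram.
Taking $|S|=n$ then gives the theorem.

If the size is $1$, then $w$ is nonzero on the tripod. Otherwise let $a,b$ be a closest
pair of legs, at distance $j$. By Proposition \ref{prop:distant} we have $j\leq 3$, and
$j\leq 2$ if $|S|=n+1$.

If $|S|=3$ and $j=1$, then our diagrams have at least one loop. By Proposition
\ref{prop:forks} the composite of $w$ with some rung is nonzero, and we apply the
inductive hypothesis to this composite. In every other case $w\circ E^j_{ab}$ has
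between $3$ and $n+1$ legs. If it has $n+1$ legs then $j\geq 2$, so it is symmetric in
two of them by Lemma \ref{lem:parity}. Thus the inductive hypothesis applies to
$w\circ E^j_{ab}$.
\end{proof}

For a given $n$ and a given gauge group, the span of the colour factors at every loop
order is therefore determined by finitely many matrices, those of the three ears acting
on invariant tensors of rank at most $n+1$.

\section{Classical groups}

Colour factors of the classical groups are computed by thickening the diagram
\cite{Cv,BN}. For $\mathfrak{sl}_N$ we sum over the two cyclic orders at each vertex,
with a sign for each reversal. Each choice gives a surface, and each boundary component
contributes the trace of the product of the matrices $X_i$ at the legs that it meets,
or the factor $N$ if it meets none. For $\mathfrak{so}_N$ we instead sum over all ways
of putting half-twists in the internal edges, with a sign for each twist, and multiply
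by a nonzero constant. The formula for $\mathfrak{sp}_N$ is obtained from this one, up
to an overall sign, by the substitutions $N\mapsto -N$ and $\tr\mapsto-\tr$
\cite[Chapter 13]{Cv}. So everything we prove for $SO(N)$ also holds for $Sp(N)$.

Let $T_n$ be the $\bbQ$-span of the products of traces in which each of
$X_1,\dots,X_n$ occurs once. Here the $X_i$ are traceless matrices of large size for
$SU(N)$, and antisymmetric matrices of large size for $SO(N)$. The substitution
$X_i\mapsto -X_i^T$ defines an involution $\theta$ of $T_n$, which is trivial for
$SO(N)$. We use a superscript $+$ for the vectors fixed by $\theta$. The colour factor
is then a linear map
$$\Phi\colon\cC(n,L)\to\bbQ[N]\otimes T_n^+.$$

\begin{thm}\label{thm:classical}
Let $n\geq 3$ and $L\geq 1$.
\begin{enumerate}
\item For each of $SU(N)$, $SO(N)$ and $Sp(N)$, the spaces $\Phi(\cR(n,L))$ and
$\Phi(\cC(n,L))$ have the same span over $\bbQ(N)$.
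\item These two spaces are equal if $n\in\{4,5,6,8,9,12,13,16,20\}$. For $SO(N)$ and
$Sp(N)$ they are also equal if $n\in\{17,24,28,32\}$.
\end{enumerate}
\end{thm}

Given Theorem \ref{thm:main}, we only have to understand $\Alt T_n^+$. This takes two
propositions.

\begin{prop}[Vanishing]\label{prop:vanishing}
For the values of $n$ in the second part of Theorem \ref{thm:classical}, we have
$\Alt T_n^+=0$.
\end{prop}

\begin{prop}[Realization]\label{prop:realization}
For $n\geq 4$, the span of $\Phi(\cC(n,n-1))$ over $\bbQ(N)$ contains $\Alt T_n^+$.
\end{prop}

The second part of the theorem is immediate from Proposition \ref{prop:vanishing}. For
the first part we may assume that $L\geq n$. By invariance, the sum of the rungs from a
fixed leg to all the other legs acts on colour factors as the quadratic Casimir of the
adjoint representation, up to sign. This is a nonzero multiple of $N$ for $SU(N)$ and
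of $N-2$ for $SO(N)$. Taking spans over $\bbQ(N)$, we therefore have
$$\Phi(\cC(n,0))\subset\Phi(\cC(n,1))\subset\dots\subset\Phi(\cC(n,L-1))
\subset\Phi(\cR(n,L)).$$
The last span contains $\Alt T_n^+$. For $n\geq 4$ this follows from Proposition
\ref{prop:realization}, and for $n=3$ it holds because $T_3^+$ is spanned by the colour
factor of the tripod. Theorem \ref{thm:main} now gives the result.

\subsection*{Proof of Proposition \ref{prop:vanishing} (Vanishing)}

Consider the antisymmetrization of a product of $b$ traces, of lengths
$a_1,\dots,a_b$. Rotating a trace of even length is an odd permutation, and so is
exchanging two traces of the same odd length. Thus the result is zero unless the $a_i$
are odd and distinct. They must also be at least $3$, since $\tr X_i=0$.

The involution $\theta$ multiplies an antisymmetrized trace of length $a$ by
$(-1)^{a(a+1)/2}$. This is $-1$ for $a\equiv 1$ and $+1$ for $a\equiv 3\pmod 4$. For
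$SU(N)$ we therefore need an even number of the $a_i$ to be $1$ modulo $4$, and for
$SO(N)$ we need all of them to be $3$ modulo $4$. In both cases $n\equiv 3b\pmod 4$.
For $b=1,2,3,4$ the least possible values of $n$ are $3,10,17,24$ for $SU(N)$ and
$3,10,21,36$ for $SO(N)$, while $b\geq5$ requires $n\geq 35$. This excludes all the
listed values. \qed

\subsection*{Proof of Proposition \ref{prop:realization} (Realization)}

For $m\leq n$, let $F_m\subset T_n$ be spanned by the products of traces of words in
$Z_1,\dots,Z_m$ in which each $Z_i$ occurs once. Here the $Z_i$ range over iterated
commutators (single letters included) which together use each of $X_1,\dots,X_n$ once.
Then $0=F_1\subset F_2\subset\cdots\subset F_n=T_n$. Modulo $F_{m-1}$ the $Z_i$ commute
inside a trace, so $\theta$ acts on $F_m/F_{m-1}$ by $(-1)^m$.

Under antisymmetrization, $\tr(X_1\cdots X_a)$ with $a$ odd is a multiple of
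$\tr(X_1[X_2,X_3]\cdots[X_{a-1},X_a])$. So a nonzero antisymmetrized product of $b$
traces lies in $F_{(n+b)/2}$, and we saw above that $3b\leq n$. Thus
$\Alt T_n^+\subset F_M^+$, where $M=\lfloor 2n/3\rfloor$. We will realize all of
$F_M^+$.

Fix a $3$-connected planar trivalent graph $\Gamma$ with $n$ faces, and hence $n-1$
loops. (Start from the tetrahedron and replace vertices by triangles.) Let $D$ be
obtained by attaching $m\leq M$ rooted trees, representing $Z_1,\dots,Z_m$, to edges of
$\Gamma$. Then $\Phi(D)\in\bbQ[N]\otimes F_m^+$.

Let $\rho$ be the automorphism of $\bbQ(N)\otimes T_n$ which multiplies a product of
$b$ traces by $N^b$. It preserves each $\bbQ(N)\otimes F_m^+$. A thickening of $\Gamma$
has at most $n$ boundary components, with equality exactly when it is planar. So
$N^{-n}\rho\,\Phi(D)$ is a polynomial in $1/N$, and its constant term $\Phi_0(D)$ is
the contribution of the planar thickenings. Rank can only drop under specialization, so
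it suffices to show that the vectors $\Phi_0(D)$ span $F_M^+$. For this it is enough to
span $F_m/F_{m-1}$ for each even $m\leq M$.

By Whitney's theorem \cite{Wh}, $\Gamma$ has only one embedding in the sphere, up to
reflection. For $SU(N)$ there are thus two planar thickenings, and they contribute
equally modulo $F_{m-1}$, because both $m$ and the number of vertices of $\Gamma$ are
even. For $SO(N)$ there is one. A tree attached to the edge between the faces $f$ and
$g$ contributes either $Z_i$ to the trace around $f$, or $-Z_i$ to the trace around
$g$. Write $\ell_i=\delta_f-\delta_g$ for the corresponding function on the faces. Up to
a nonzero constant and modulo $F_{m-1}$, we find that $\Phi_0(D)$ is
\begin{equation}\label{eq:planar}
\sum_{\varphi}\ \prod_{i=1}^m\ell_i(\varphi(i))
\prod_{f\in\operatorname{im}\varphi}\tr\Bigl(\prod_{\varphi(i)=f}Z_i\Bigr),
\end{equation}
where $\varphi$ runs over the maps from $\{1,\dots,m\}$ to the faces. The dual graph is
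connected, so by taking linear combinations of diagrams we may let each $\ell_i$ be any
function on the faces with sum zero.

The space $F_m/F_{m-1}$ is spanned by the products $\prod_B\tr(\prod_{i\in B}Z_i)$,
where $B$ runs over the blocks of a partition of $\{1,\dots,m\}$ with no singletons.
Given such a partition, choose distinct faces $f_B$, one for each block, and $g_i$, one
for each $i$. This needs at most $3m/2\leq n$ faces. Put
$\ell_i=\delta_{f_B}-\delta_{g_i}$ for $i\in B$. A term of \eqref{eq:planar} with
$\varphi(i)=g_i$ has the factor $\tr Z_i=0$, and the only other term is the required
product. \qed

\begin{remark}
A group theoretic relation among $L$-loop partial amplitudes is a $\bbQ$-linear
functional on $\bbQ[N]\otimes T_n^+$ which vanishes on $\Phi(\cC(n,L))$. For the values
of $n$ in the second part of Theorem \ref{thm:classical}, a functional is a relation at
$L$ loops if and only if its composite with every rung is a relation at $L-1$ loops.
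This is the recursion used in \cite{Nac,EN1,EN2,NO}.
\end{remark}

\begin{remark}\label{rem:three}
The antisymmetric term in Theorem \ref{thm:main} cannot be dropped. For $SU(N)$ and
$n=3$, every colour factor is a polynomial in $N$ times that of the tripod, and a rung
multiplies it by $\pm N$. If the hypothesis held over $\bbQ$ for all $L$, these
polynomials would all be monomials. But the cube with one vertex removed has three legs
and three loops, and its polynomial is $\pm(N^3+12N)$. So for $n=3$ the bound $L<n$ is
sharp.
\end{remark}

\section{Prospects}

We end with two questions which our argument does not answer.

\begin{itemize}
\item What is $\cC(n,L)/\cR(n,L)$ for $L\geq n$? In particular, can $SU(N)$ detect it
with rational coefficients for any $n\geq 4$? The first undecided case is $n=L=7$.
\item Can the rungs be confined to a bounded set of legs, with the other legs treated
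as spectators which may be absorbed along the way? This would lead to spanning sets of
diagrams whose width is bounded independently of $n$. The obstacle is that absorbing a
spectator destroys the symmetry which Lemma \ref{lem:parity} provides.
\end{itemize}

\end{document}
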